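\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\id{\mathrm{id}}
\newcommand\cI{\mathcal{I}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\renewcommand\rho{\varrho}
\renewcommand\phi{\varphi}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Complex entire homoclinic orbits:\\ a spectral classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma(t)$ be a real homoclinic orbit to a hyperbolic equilibrium of an entire vector field on $\C^N$. Fiedler proved that $\Gamma$ has a singularity in complex time if the linearization $A$ is semisimple, with real eigenvalues, and if its stable and unstable parts are nonresonant.

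\smallskip\noindent
We determine all real hyperbolic matrices $A$, in all dimensions, which force such a singularity. If Fiedler's hypotheses fail for both parts of $A$, then some entire vector field with linearization $A$ has a complex entire homoclinic orbit. If they hold for just one part, then a weighted Diophantine condition decides.

\smallskip\noindent
For example, let $0<\alpha<1$ be irrational. The spectrum $\{\alpha,1,-\frac12,-1\}$ admits a complex entire homoclinic orbit if and only if $\alpha$ is badly approximable. The spectrum $\{\alpha,1,-1\pm\mi\kappa\}$, $\kappa>0$, admits one if and only if $\inf_{n\ge1}e^{\pi\kappa n}\operatorname{dist}(n\alpha,\mathbb Z)>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Homoclinic orbits in complex time}
Consider the differential equation
\begin{equation}\label{ode}
\dot z=f(z),\qquad z\in\C^N,\qquad f(0)=0,\qquad f'(0)=A,
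\end{equation}
in complex time $t=\sigma+\mi\tau$. We call a holomorphic map \emph{real} if it commutes with complex conjugation, and a set \emph{symmetric} if it is invariant under conjugation. The vector field $f$ is real and entire. The matrix $A=A^+\oplus A^-$ is hyperbolic, with nontrivial unstable part $A^+$ and nontrivial stable part $A^-$. A \emph{homoclinic orbit} is a nonconstant real solution $\Gamma$ with $\Gamma(\sigma)\to0$ for $\sigma\to\pm\infty$.

Discretization with step size $\eps$ splits a nondegenerate homoclinic orbit by an amount which is exponentially small in $1/\eps$. The available exponent grows with the width of the strip in which $\Gamma$ is holomorphic \cite{FSch}. This led Fiedler \cite{Fi} to ask whether $\Gamma$ can be holomorphic on all of $\C$.

We call $A$ \emph{admissible} if some real entire $f$ as in \eqref{ode} has a complex entire homoclinic orbit. Our aim is to find all admissible matrices.

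\subsection{Earlier results}
A \emph{resonance} of $A^+$ is a relation $\lambda=\sum n_j\lambda_j$ among its eigenvalues, with integers $n_j\ge0$ and $\sum n_j\ge2$. We call $A^+$ \emph{plain} if it is semisimple, has real spectrum, and has no resonance. The same terms apply to $A^-$.

No $2\times2$ matrix is admissible; see \cite{FSch}, and Ushiki \cite{Us} for planar diffeomorphisms. The main theorem of \cite{Fi} says that $A$ is not admissible if both $A^+$ and $A^-$ are plain. Its proof rests on quasi-periodicity in imaginary time. Fiedler and Stuke \cite{FSt}, following \cite{Stu}, obtained related obstructions for analytic semigroups. They treat heteroclinic orbits from an equilibrium with plain unstable part to a sink, and connecting orbits in a one-dimensional fastest unstable manifold. These results leave the admissibility question open for resonances, Jordan blocks, and nonreal eigenvalues.

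\subsection{Profiles and return phases}
For an eigenvalue $\lambda$ of $A^\pm$, let $e(\lambda)$ be the size of its largest Jordan block. By recursion on $|\Re\lambda|$, define
\[
d(\lambda):=e(\lambda)+\max\Big(\{-1\}\cup\Big\{\sum n_jd(\lambda_j)\ :\ \lambda=\sum n_j\lambda_j\text{ is a resonance of }A^\pm\Big\}\Big).
\]
The \emph{profiles} of $A$ are the even functions
\begin{equation}\label{profile}
\rho^\pm(\tau):=\max_{\lambda\in\operatorname{spec}A^\pm}\frac{|\tau\Im\lambda|+d(\lambda)\log(1+|\tau|)}{|\Re\lambda|}\,.
\end{equation}
Thus $\rho^\pm\equiv0$ precisely when $A^\pm$ is plain. Otherwise $\rho^\pm$ grows logarithmically or linearly.

Suppose $A^+$ is plain, with eigenvalues $\mu_1\le\dots\le\mu_k=:\mu$, repeated by multiplicity. For $n\in\mathbb Z$, define return times $T_n$, return phases $\theta(n)\in(-\pi,\pi]^{k-1}$, and weights $w_j$ by
\[
T_n:=2\pi n/\mu,\qquad \theta(n)\equiv T_n\,(\mu_1,\dots,\mu_{k-1})\bmod2\pi,\qquad w_j:=\max\{\mu_j,\mu/2\}.
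\]
We say that $A$ satisfies \emph{condition} (D) if either $A^+$ is not plain, or else $k\ge2$ and there is a basis $\ell_2,\dots,\ell_k$ of the real linear forms on $\R^{k-1}$ with
\begin{equation}\label{D}
\inf_{n\ge1}\ \max_{2\le j\le k}\ \exp\big(w_j\,\rho^-(T_n/2)\big)\,\big|\ell_j(\theta(n))\big|\ >\ 0 .
\end{equation}

\subsection{The admissible linearizations}

\begin{thm}\label{main}
The matrix $A$ is admissible if and only if both $A$ and $-A$ satisfy condition {\rm(D)}.
\end{thm}

\begin{cor}\label{cor1}
\begin{enumerate}[(i)]
\item If neither $A^+$ nor $A^-$ is plain, then $A$ is admissible.
\item If both parts are plain, or if one part is plain and its eigenvalues have rational ratios, then $A$ is not admissible. In particular, no matrix of size $N\le3$ is admissible.
\item If $A^+$ is plain and $k=2$, then $A$ is admissible if and only if
\[
\inf_{n\ge1}\ \exp\big(\mu_2\,\rho^-(\pi n/\mu_2)\big)\operatorname{dist}(n\mu_1/\mu_2,\mathbb Z)>0 .
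\]
\end{enumerate}
\end{cor}

Part (ii) contains Fiedler's theorem. It also excludes the three-dimensional saddle-foci of Shilnikov. By part (i), none of Fiedler's three hypotheses can simply be dropped: $\operatorname{diag}(1,2,-1,-2)$ is admissible, and so are a pair of $2\times2$ Jordan blocks with eigenvalues $\pm1$ and a matrix with spectrum $\pm1\pm\mi$. Part (iii) gives the two examples in the abstract. For larger $k$ we obtain the following thresholds.

\begin{cor}\label{cor2}
Let $A^+$ be plain, with $k\ge2$.
\begin{enumerate}[(i)]
\item Suppose $\kappa:=\max_{\operatorname{spec}A^-}|\Im\lambda/\Re\lambda|>0$, and let $\beta:=\limsup_{n\to\infty}n^{-1}\log(1/|\theta(n)|)$. Then $A$ is admissible if $\beta<\pi\kappa$, and is not admissible if $\beta>\pi\kappa$.
\item Suppose $\operatorname{spec}A^-$ is real, and let $d_*:=\max_{\operatorname{spec}A^-}d(\lambda)/|\lambda|$. If $d_*(w_2+\dots+w_k)<1$, then $A$ is not admissible. For almost all $(\mu_1,\dots,\mu_k)$ with $d_*(w_2+\dots+w_k)>1$, it is admissible.
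\end{enumerate}
\end{cor}

If $A$ is not admissible, then every homoclinic orbit contains a point whose solution blows up in finite imaginary time. Otherwise these solutions would fit together to an entire function. This extends the homoclinic case of the blow-up corollary in \cite{Fi}.

If $A$ is admissible, our vector field arises as a limit, and we have no closed formula for it. We do not decide whether it can be chosen polynomial. We also do not classify heteroclinic orbits.

\subsection{Overview}
The geometry behind (D) is as follows. If $A^+$ is plain, then $\Gamma$ nearly repeats itself after those imaginary times $\mi T_n$ for which $\theta(n)$ is small. Each repetition copies a piece of the time region $\sigma>\rho^-(\tau)$, on which $\Gamma$ lies in the local stable manifold. The smaller $\theta(n)$ is, the longer the copy. A single-valued solution leaves no room for the copies to overlap, and \eqref{D} says that they can be kept apart.

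Section \ref{NF} recalls normal forms. Section \ref{Nec} proves necessity, by a quantitative version of Fiedler's recurrence argument. Sections \ref{Mod} and \ref{Per} construct a model loop without overlaps and show that it persists under suitable perturbations. The treatment of flat perturbations there is in the spirit of Sternberg \cite{Ste}. Section \ref{Pat} controls larger time domains. Section \ref{Run} enlarges phase space and time domain. It uses the automorphism method of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR}, and the gluing method of Forstneri\v c \cite{Fo}. Section \ref{Pro} alternates these two enlargements and completes the proofs.

\section{Normal forms in complex time}\label{NF}

Let $z=(x,y)$ be Jordan coordinates for $A^+\oplus A^-$, chosen such that conjugation of $\C^N$ conjugates and permutes them. We discuss the stable side. Time reversal gives the unstable side.

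The local stable manifold is holomorphic. By the Poincar\'e--Dulac theorem \cite[\S5]{IY}, it has a real holomorphic parametrization in which the equation reads
\begin{equation}\label{nf}
\dot y=A^-y+\text{a finite linear combination of resonant monomials}.
\end{equation}
Substitute $y_j=e^{\lambda_jt}\pi_j(t)$. This removes the semisimple part of $A^-$ and leaves a triangular system for the $\pi_j$. Successive integration shows that $\pi_j$ is a polynomial in $t$ and $y(0)$, of degree at most $d(\lambda_j)$ in $t$.

For a nonzero real solution $y$, define $\rho_y$ as in \eqref{profile}, with the maximum taken over the nonzero components and with $\deg\pi_j$ in place of $d(\lambda_j)$. Then $\rho_y\le\rho^-$.

\begin{lem}\label{lemnf}
There are $C,a_0>0$ such that
\begin{equation}\label{decay}
|y(t)|\le Ce^{-a_0(\sigma-\rho_y(\tau))}\qquad\text{for }\sigma\ge\rho_y(\tau).
\end{equation}
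On each band $0\le\sigma-\rho_y(\tau)\le s$, the solution $y$ is bounded away from zero. For $\tau\to+\infty$, this holds for a single component $y_j$ with $\Im\lambda_j\le0$.

If all resonant monomials occur in \eqref{nf} with coefficient $1$, and if $y(0)=\mathbf 1:=(1,\dots,1)$, then $\rho_y=\rho^-$.
\end{lem}

\begin{proof}
We have $|y_j(t)|=e^{\sigma\Re\lambda_j-\tau\Im\lambda_j}|\pi_j(t)|$. The inequality $1+|t|\le C(1+|\tau|)(1+\sigma-\rho_y(\tau))$ gives \eqref{decay}. For all large $\tau$, one fixed component attains the maximum in $\rho_y$. By reality we may choose it with $\Im\lambda_j\le0$. On the band, $|t|$ is comparable to $|\tau|$ for large $|\tau|$, which gives the lower bound. In the last case, all coefficients in the successive integration are nonnegative. Nothing cancels, so the degrees $d(\lambda)$ are attained.
\end{proof}

\section{Imaginary recurrence as an obstruction}\label{Nec}

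\begin{lem}\label{lemnec}
Every admissible matrix satisfies {\rm(D)}.
\end{lem}

\begin{proof}
Let $A^+$ be plain and let $\Gamma$ be an entire homoclinic orbit. Section \ref{NF} and the identity theorem give, for large $\Lambda$,
\begin{equation}\label{ends}
\Gamma(t)=P^+(e^{tA^+}x_0)\ \text{ for }\sigma\le-\Lambda,\qquad
\Gamma(t)=P^-(y(t))\ \text{ for }\sigma\ge\rho_y(\tau)+\Lambda .
\end{equation}
Here $P^\pm$ are real local embeddings. The time shift $\mi T_n$ multiplies the first $k-1$ coordinates of $x_0$ by $e^{\mi\theta_j(n)}$ and fixes the last. Hence, as $\theta(n)\to0$,
\begin{equation}\label{un}
u_n(t):=\Gamma(t+\mi T_n)-\Gamma(t)=\mi Z_{\theta(n)}(t)+O(|\theta(n)|^2),
\end{equation}
locally uniformly in $t$. The functions $Z_\theta$ are real solutions of $\dot Z=f'(\Gamma)Z$, and are linear in $\theta\in\R^{k-1}$.

By Dirichlet's theorem, $\theta(n)\to0$ along some sequence $n\to\infty$. If $\rho_y\equiv0$, then \eqref{ends} and \eqref{un} bound $\Gamma$ on $|\sigma|\ge\Lambda$ and on the corresponding segments $[-\Lambda,\Lambda]\pm\mi T_n$. The maximum principle and Liouville's theorem then make $\Gamma$ constant. Therefore $\rho_y\not\equiv0$.

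\emph{Step 1: a time at which $u_n$ is not small.}
If $\rho_y$ grows linearly, choose $\tau_n\in[0,T_n/2]$ with $\rho^-(\tau_n)=\rho_y(T_n-\tau_n)$. Otherwise put $\tau_n=0$. Let
\[
\sigma_n:=\rho_y(T_n-\tau_n)+\Lambda,\qquad t_n:=\sigma_n-\mi\tau_n .
\]
In both cases $\sigma_n\to\infty$, $|t_n|\le C\sigma_n$, and $\sigma_n\le\rho^-(T_n/2)+\Lambda+C$. The second formula in \eqref{ends} applies at $t_n$ and at $t_n+\mi T_n$. The component $y_j$ from lemma \ref{lemnf} stays away from zero at $t_n+\mi T_n$. It tends to zero at $t_n$, since $\Im\lambda_j\le0$ and $\Im t_n\le0$. Thus
\begin{equation}\label{far}
\liminf_{n\to\infty}|u_n(t_n)|>0 .
\end{equation}
In particular $\Gamma$ has no period $\mi T_n$, $n\ge1$. So $k\ge2$ and $\theta(n)\ne0$ for $n\ge1$.

\emph{Step 2: a path through $t_n$.}
Fix a small $\eps>0$. Follow the polygon from $\Lambda$ via $\eps\sigma_n$ to $t_n$, and continue horizontally to infinity. If $\tau_n\ne0$, its slope is at most $1/((1-\eps)\kappa)$ in modulus, with $\kappa$ as in corollary \ref{cor2}. Hence
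\[
\|e^{(t-t')A^-}\|\le Ce^{\mu_1\Re(t-t')/2}
\]
whenever $t$ follows $t'$ on the path. Parametrize the slanted segment affinely by $0\le r\le1$. Since $\rho^-(r\tau)\le r\rho^-(\tau)+C(1-r)\log(1+|\tau|)$, we have $\sigma-\rho^-(\tau)\ge\Lambda+(1-r)\eps\sigma_n/2$ there, for large $n$. By \eqref{decay}, the integral of $\|f'(\Gamma)-A\|$ along the whole path is $O(e^{-a_0\Lambda})$, uniformly in large $n$. Fix $\Lambda$ so that this integral is small.

\emph{Step 3: the variational equation.}
By Gronwall's lemma, the forward propagator of $\dot Z=f'(\Gamma)Z$ along the path is $O(e^{\mu\Re(t-t')})$.

Now split the spectrum of $A$ into the eigenvalues greater than $\mu_j$ and the rest. Along the path, $e^{t(A-\mu_j)}$ decays backwards on the first part and is bounded forwards on the second. The Lyapunov--Perron integral equation for bounded $e^{-\mu_jt}Z$ is therefore a contraction. Consequently the solutions with $Z=O(e^{\mu_j\sigma})$ on the path form a space $S_j$ of codimension at most $k-j$. They satisfy $|Z(t)|\le Ce^{\mu_j\sigma}|Z(\Lambda)|$, with $C$ independent of $n$.

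The space $S_j$ is the same as for the real axis. Indeed, the last ray has constant distance from that axis, and the coefficients are bounded in between. In particular $S_j$ is independent of $n$ and invariant under conjugation. The real spaces $\{\theta:Z_\theta\in S_j\}$ are nested and have dimension at least $j-1$. Choose a basis $e_2,\dots,e_k$ of $\R^{k-1}$ with $Z_{e_j}\in S_j$, and let $\ell_2,\dots,\ell_k$ be the dual basis.

\emph{Step 4: the nonlinear estimate.}
Put $\eta(\sigma):=\sum_{j\ge2}e^{\mu_j\sigma}|\ell_j(\theta(n))|$ and $\zeta(\sigma):=e^{\mu\sigma}|\theta(n)|^2$. If \eqref{D} fails, then $\eta(\sigma_n)+\zeta(\sigma_n)\to0$ along a sequence $n\to\infty$. On the path, and as long as $|u_n|\le1$, variation of constants and \eqref{un} give
\[
|u_n|\le C\eta+C\zeta+C\int_\Lambda^\sigma e^{\mu(\sigma-\sigma')}|u_n|^2\,d\sigma' .
\]
Nonresonance implies $2\mu_j\ne\mu$. So the integral, with $\eta^2$ in place of $|u_n|^2$, is at most $C(\eta^2+\zeta)$. With $\zeta^2$ it is at most $C\zeta^2$. As long as $|u_n|\le K\eta+K^3\zeta$, we obtain
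\[
|u_n|\le C\eta+C\zeta+CK^2(\eta^2+\zeta)+CK^6\zeta^2\le\tfrac12(K\eta+K^3\zeta),
\]
provided $K$ is a large constant and $\eta,\zeta$ are small. The bound therefore holds up to $t_n$. Hence $u_n(t_n)\to0$ along our sequence, contrary to \eqref{far}.
\end{proof}

\section{A model loop}\label{Mod}

From now on, $A$ and $-A$ satisfy (D). By Dirichlet's theorem, $\rho^+$ and $\rho^-$ do not both vanish. Reversing time if necessary, we assume $\rho^-\not\equiv0$. We speak of the \emph{recurrent case} if $A^+$ is plain, and of the \emph{transient case} otherwise. Both parts of $A$ have dimension at least two, so $N\ge4$.

\subsection{The two ends}
Let $f_*(x,y)$ be the product of the normal forms for $A^+$ and $A^-$ in which all resonant monomials have coefficient $1$. Its flow $\phi^t$ is complete and polynomial. Put $\Gamma^\pm(t,\theta):=\phi^t(z^\pm(\theta))$, where in the recurrent case $\theta\in\C^{k-1}$, $\ell_j=\ell_j(\theta)$, and
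\begin{equation}\label{zpm}
\begin{aligned}
z^-(\theta)&:=(e^{\theta_1},\dots,e^{\theta_{k-1}},1;\,0),\\
z^+(\theta)&:=(0,\ell_2,\dots,\ell_{k-1},\ \ell_k+\ell_2^2+\dots+\ell_k^2;\,\mathbf 1).
\end{aligned}
\end{equation}
Here the sign indicates the end $\sigma\to\pm\infty$. Define
\[
L(\theta):=\min_j\,w_j^{-1}\log(1/|\ell_j(\theta)|).
\]
The $x$-component of $\Gamma^+$ is uniformly small for $0\le\sigma\le L(\theta)-s$, if $s$ is large. For imaginary $\theta$ and fixed $s$, it is bounded away from zero on $\sigma\ge L(\theta)-s$. For the weights $w_j=\mu/2$ this uses the quadratic term in \eqref{zpm}, which is real while $\ell_k$ is imaginary.

In the transient case, put $z^-:=(\mathbf1;0)$ and $z^+:=(0;\mathbf1)$. There is then no parameter $\theta$. In all formulas below, read $n=0$, $T_0=0$, $\theta=0$ and $L=\infty$.

Let $x_1$ be the first coordinate in a Jordan chain for an eigenvalue of $A^+$ with least real part. It satisfies a scalar linear equation. Let $p$ be the product of $x_1$ with its conjugate coordinate; for a real eigenvalue, $p=x_1^2$. Define $q(y)$ in the same way, with least $|\Re\lambda|$. These real monomials satisfy $\dot p=a^+p$ and $\dot q=-a^-q$, with $a^\pm>0$. With $a:=\min a^\pm$, we have
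\begin{equation}\label{pq}
|p|+|q|=O(e^{-a|\sigma|})\qquad\text{on }\Gamma^\pm(t,\theta),\quad\pm\sigma\ge0,\quad|\theta|\le1 .
\end{equation}

Fix $c>1+\|A\|+a^++a^-$. In the recurrent case, enlarge $c$ so that $|\tau|$ and $D\phi^{\pm t}$ are $O(e^{c\sigma})$ for $\sigma\ge\rho^-(\tau)$, uniformly on bounded sets of $\C^N$. Choose integers $m,M$ with
\begin{equation}\label{mM}
m\ge8c/\mu,\qquad aM>6c+\mu m .
\end{equation}
In the transient case we only require $aM>6c$. Let $\cI$ be the ideal $(p^M,q^M)$. Its zero set $\Sigma=\{p=q=0\}$ has codimension two. Since $\cI$ is invariant under $f_*$, the congruence $f\equiv f_*\bmod\cI$ is preserved by coordinate changes $\alpha\equiv\id\bmod\cI$.

\subsection{Closing the loop}
Join the real half-orbits $\Gamma^\pm(\sigma,0)$, $\pm\sigma\ge1$, by a smooth arc in $\R^N\setminus\Sigma$, so as to form an embedded loop through $0$. Thicken the arc to a smooth chart $\chi(\sigma,\theta,\theta')$. Near its two ends, choose $\chi$ to be a real analytic flow box for $f_*$, with $\chi(\sigma,\theta,0)=\Gamma^\pm(\sigma,\theta)$. This is possible because both $\Gamma^\pm$ are immersions, and the additional coordinates $\theta'$ allow us to match orientations.

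The identity near the closed half-orbits and the chart $\chi$ define a real analytic structure on a neighborhood of the loop. In this structure, $f_*$ and $\chi_*\partial_\sigma$ form one analytic vector field $X$. The ideal $\cI$ extends as a coherent ideal which is trivial in the second chart.

Cartan's theorems A and B and analytic approximation hold on real analytic manifolds \cite{Ca,Gr}. Theorem B gives an analytic map $\iota_0$ to $\R^N$ with $\iota_0\equiv\id\bmod\cI$. By theorem A and a partition of unity, $\id-\iota_0$ is a finite combination of global sections of $\cI$ near the loop, with smooth coefficients. Approximate these coefficients in $C^1$ by analytic ones. This gives an analytic embedding $\iota\equiv\id\bmod\cI$, close to the inclusion.

The real vector field $f_0:=\iota_*X$ is holomorphic near the image $\cL\subset\R^N$ of the loop. It satisfies $f_0\equiv f_*\bmod\cI$, and $\cL\cap\Sigma=\{0\}$. It has a family of solutions $\Gamma_0(t,\theta)$ which equals $\iota\circ\Gamma^\pm$ at the two ends.

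\subsection{The time domain}
For large $s$, and for $\delta>0$ small depending on $s$, put
\begin{align*}
G^-&:=\{\sigma<-\rho^+(\tau)-s\},\qquad G^0:=\{|\sigma|<s+2,\ |\tau|<\delta\},\\
G^+(\theta)&:=\{\rho^-(\tau)+s<\sigma<L(\theta)-s\},\\
\Omega(s,\delta)&:=G^-\ \cup\bigcup_{n:\,|\theta(n)|<\delta}\Big(\mi T_n+\big(G^0\cup G^+(\theta(n))\big)\Big).
\end{align*}
We call the sets in the last union \emph{branches}. Define $\Gamma_0(t):=\Gamma_0(t,0)$ on $G^-$, and on the $n$-th branch put
\begin{equation}\label{branch}
\Gamma_0(\mi T_n+t):=\Gamma_0(t,\mi\theta(n)).
\end{equation}
These definitions agree where a branch meets $G^-$.

\begin{lem}\label{lemmod}
The domain $\Omega=\Omega(s,\delta)$ is simply connected. The solution $\Gamma_0$ is well defined on $\overline\Omega$, with values in any prescribed neighborhood of $\cL$. The set $\Gamma_0(\partial\Omega)$ has positive distance from $\cL$.

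For $s'>s$ and small $\delta'$, the domain $\Omega'=\Omega(s',\delta')$ lies in $\Omega$, and $\Gamma_0$ is bounded away from zero on $\Omega\setminus\Omega'$.
\end{lem}

\begin{proof}
Condition \eqref{D} says that $L(\theta(n))\le\rho^-(T_n/2)+C$ for $n\ne0$. Suppose the closures of the $G^+$-parts of two branches $n\ne n'$ meet at real part $\sigma$. Since $\theta(n-n')=\theta(n)-\theta(n')$,
\[
\rho^-(T_{n-n'}/2)+s\le\sigma\le\min\{L(\theta(n)),L(\theta(n'))\}-s\le L(\theta(n-n'))+C-s .
\]
This is impossible for large $s$. Moreover the gaps $|T_n-T_{n'}|$ between branches tend to infinity as $\delta\to0$, and $\rho^-$ is unbounded. So the branches have disjoint closures. Each is simply connected and meets $G^-$ in a connected set. Hence $\Omega$ is simply connected. Estimate \eqref{decay} and the definition of $L$ keep $\Gamma_0$ near $\cL$.

We inspect the four types of boundary points. For the first three we use the chart $\iota^{-1}$ near $0$.
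\begin{itemize}
\item On $\sigma=\rho^-(\tau)+s$, $|\tau|\ge\delta$, the $y$-component stays away from zero. Its limits for $|\tau|\to\infty$ satisfy $q=0$, and so are not on the real half-orbit. It cannot hit that half-orbit at a nonreal time either. That would give $y$ a period, necessarily imaginary because $q=e^{-a^-t}$, and would force $\rho^-\equiv0$. The same argument treats $\partial G^-$ in the transient case.
\item On $\partial G^-$ in the recurrent case, approach to $\cL$ means $e^{\mi\mu_j\tau}\to1$ for all $j$. Such times lie inside branches.
\item On $\sigma=L-s$ we have $x_1=0$, while $x$ stays away from zero.
\item Near the real segment, $\Gamma_0(t,\theta)$ is real and injective. So the sides $|\tau|=\delta$ of $G^0$, with $|\theta|\le\delta$, map to a compact set of nonreal points.
\end{itemize}
Finally, consider a point of $\Omega\setminus\Omega'$. It lies in a band as in lemma \ref{lemnf}, or it satisfies $\sigma\ge L-s'$, or its argument $(t,\mi\theta(n))$ in \eqref{branch} lies in a fixed compact set. In each case $\Gamma_0$ stays away from zero.
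\end{proof}

\section{Persistence of the model}\label{Per}

Let $V$ be a small symmetric neighborhood of $\cL$. Let $\mathcal B$ be the Banach space of bounded real holomorphic maps $V\to\C^N$ whose components have germs at $0$ in $\cI$.

\begin{lem}\label{lemper}
Let $\Omega_0=\Omega(s,\delta)$, with $s$ large and $\delta$ small depending on $V$. There is a relatively closed subset $\cG\ni f_0$ of a small open ball in $f_0+\mathcal B$ with these properties.
\begin{enumerate}[(i)]
\item Each $f\in\cG$ has a homoclinic orbit $\Gamma_f\colon\Omega_0\to V$. It depends continuously on $f$ in the sup-norm, $\Gamma_{f_0}=\Gamma_0$, and $\Gamma_f-\Gamma_0=O(e^{-3c|\sigma|})$ uniformly in $f$. The only zero of $f$ on $\overline{\Gamma_f(\Omega_0)}\subset V$ is the origin.
\item Let $f\in\cG$ be holomorphic near $\overline V$. If $\alpha\equiv\id\bmod\cI$ is real and sufficiently close to $\id$ on a fixed neighborhood of $\overline V$, then $\alpha_*f\in\cG$, with orbit $\alpha\circ\Gamma_f$.
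\item If $f_\nu\to f\in\cG$ in $f_0+\mathcal B$, then $f_\nu+h_\nu\in\cG$ for large $\nu$, where $h_\nu\to0$ are real polynomial maps of bounded degree with components in $\cI$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=f_0+h$. In the chart $\iota^{-1}$ near $0$, this becomes $f_*+\tilde h$. Since $\cI$ is a monomial ideal, $|\tilde h|\le C\|h\|(|p|+|q|)^M$ on a fixed polydisc.

\emph{The left end.}
For $t\in G^-$ and $|\theta|<1$, seek a solution $\Gamma^-+u$ with
\[
u(t,\theta)=\int_{-\infty}^0\big[f_*(\Gamma^-+u)-f_*(\Gamma^-)+\tilde h(\Gamma^-+u)\big](t+\sigma',\theta)\,d\sigma' .
\]
The integrand has Lipschitz constant at most $c$ in $u$. By \eqref{pq}, we get a contraction on holomorphic $u$ with $|u|\le e^{-4c|\sigma|}$. It acts on each horizontal line separately, and therefore respects the identity \eqref{branch}. Continue the solutions over $G^0$ by the flow of $f$, for $|\theta|<2\delta$. Call the resulting family $\Gamma_f^-$. In the transient case, construct $\Gamma^+_f$ on $G^+$ in the same way.

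\emph{The right end in the recurrent case.}
Write solutions as $z=\phi^t(z^+(\theta)+v)$, for $|\theta|<\delta$ and $t\in G^+(\theta)$. The equation becomes
\begin{equation}\label{veq}
\dot v=H:=D\phi^{-t}(z)\,\tilde h(z).
\end{equation}
For holomorphic $v(t,\theta)$ with $|v|\le e^{-4c\sigma}$, we have $|H|\le C\|h\|e^{(c-aM)\sigma}$. For fixed $t$, the range of $\theta$ contains the ball of radius $C^{-1}e^{-\mu\sigma}$ and lies in the ball of radius $Ce^{-\mu\sigma/2}$.

Let $\Pi$ denote the Taylor polynomial in $\theta$ of degree less than $m$. By Cauchy's estimates and \eqref{mM}, the coefficients of $\Pi H$ are $O(\|h\|e^{-5c\sigma})$, and
\[
|(1-\Pi)H|\le C\|h\|\,|\theta|^me^{-5c\sigma},\qquad|\theta|^m\le Ce^{-4c\sigma}.
\]
Let $v^-(\theta)=O(\|h\|)$ be the value of $v$ which corresponds to $\Gamma_f^-$ at time $s_1:=s+1$. Consider
\begin{equation}\label{vfix}
v(t,\theta)=(1-\Pi)v^-(\theta)+\int_{s_1}^t(1-\Pi)H\,dt'-\int_t^{t+\infty}\Pi H\,dt' .
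\end{equation}
The first integral runs along the real axis and then vertically, over a height $O(e^{c\sigma})$. The second is horizontal. The right side is holomorphic in $v$, and is bounded by $C\|h\|e^{-4c\sigma}$. For small $h$ it is thus a contraction on $|v|\le\frac12e^{-4c\sigma}$. Its fixed point solves \eqref{veq} and defines $\Gamma_f^+$.

\emph{Matching.}
Define the mismatch $\mathcal M(h):=\Pi(\Gamma_f^--\Gamma_f^+)(s_1,\cdot)$, with $\Pi=\id$ in the transient case. It is an analytic map into a finite-dimensional real space, and $\mathcal M(0)=0$. Let $\cG$ consist of the $f_0+h$ with small $h$ and $\mathcal M(h)=0$. For these, \eqref{vfix} shows that $\Gamma_f^-=\Gamma_f^+$ at time $s_1$, for all $\theta$. Defining $\Gamma_f$ as in \eqref{branch} proves (i).

A map $\alpha$ as in (ii) changes $u$ and $v$ by $O(e^{(c-aM)|\sigma|})$, with a small constant. In particular $\Pi v$ still tends to zero. The transformed family therefore solves the fixed point equations for $\alpha_*f$. This proves (ii).

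For (iii), the implicit function theorem reduces our task to showing that $D\mathcal M(0)$ is onto when restricted to polynomial $h=p^Mh_1+q^Mh_2$. Let $\Phi_0^t$ be the flow of $f_0$. Variation of constants gives
\[
D\mathcal M(0)h=\int_\R\Pi\Big[D\Phi_0^{s_1-\sigma}\big(\Gamma_0(\sigma,\theta)\big)\,h\big(\Gamma_0(\sigma,\theta)\big)\Big]\,d\sigma .
\]
By \eqref{pq} and \eqref{mM}, this integral is continuous in $h_1,h_2$ for the $C^m$-norm on a real neighborhood of $\cL$. In the transient case the $C^0$-norm suffices. Near $(\sigma,\theta)=0$, the map $\Gamma_0$ is an embedding into the complement of $\Sigma$. So smooth $h$ supported near $\Gamma_0(0)$ produce every value of the integral. Weierstrass approximation of $h_1,h_2$ finishes the proof.
\end{proof}

\section{Larger time domains}\label{Pat}

Fix a domain $\Omega_*=\Omega(s_*,\delta_*)$, and let $\Omega_0\subset\Omega_*$ be as in lemma \ref{lemper}. We call $\Omega_0$ the \emph{core}. The choices of $\Omega_*$ and $V$ will be made in section \ref{Pro}. Define \emph{windows}
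\[
W(t,r):=\{t':\ |\sigma'-\sigma|\le r,\ |\tau'-\tau|\le r\,\omega(\sigma)\},
\]
with $\omega=1$ in the transient case and $\omega=1+e^{c\sigma}$ in the recurrent case.

Let $f\in\cG$ be holomorphic on some open set containing $V$. A \emph{patch} for $f$ is a simply connected domain $G\supset\Omega_0$ to which $\Gamma=\Gamma_f$ extends, with image relatively compact in that open set, such that for some $r$:
\begin{enumerate}[(P1)]
\item $|\dot\Gamma|\ge1/r$ on $G\setminus\Omega_0$;
\item $G\cap\{\sigma>r\}\subset\Omega_*$;
\item every $t\in G$ is joined to the core by a path in $G\cap W(t,r)$.
\end{enumerate}
We say that a domain $G$ \emph{encloses} a compact set $K\subset\C^N$ if, for some $\eps>0$, the inequality $\operatorname{dist}(t,\partial G)<\eps$ implies $\operatorname{dist}(\Gamma(t),K)\ge\eps$.

By lemma \ref{lemmod}, $\Omega_*$ is a patch for $f_0$ which encloses $\cL$. For (P3), move to the left, after first moving vertically to the center line if $t$ lies in a branch.

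The core also has the following property, for any patch $G$.
\begin{enumerate}
\item[(U)] For each $r$ there is an $r'$ such that two core points in $W(t,r)$ are joined in $\Omega_0\cap W(t,r')$, provided that $\sigma\le r$ or that they are joined in $G\cap W(t,r)$.
\end{enumerate}
In the transient case this holds because $\rho^\pm$ are Lipschitz and unbounded. In the recurrent case, core points with real part bounded above are joined to the half-plane $G^-$ by core paths of bounded length. For large $\sigma$, (P2) puts both points in the same branch, and we join them via its center line.

For a real automorphism $\Xi$ of $\C^N$, write $B_R:=\{|\Xi|\le R\}$. We always assume $|\Xi|<R$ on $\overline V$. Let $G_R$ be the component of $\{t\in G:|\Xi(\Gamma(t))|<R\}$ which contains the core.

\begin{lem}\label{lemsub}
If $G$ is a patch, then so is $G_R$.
\end{lem}

\begin{proof}
The maximum principle shows that $G_R$ is simply connected. Only (P3) needs proof. Put $u:=|\Xi\circ\Gamma|^2$. Then $u\le C_0$ on $G$, and (P1) gives $\Delta u>4c_0>0$ wherever $u\ge R^2$. Fix $\Lambda$ with $c_0\Lambda^2>C_0$.

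Let $t\in G_R$. Join $t$ to a core point $t_0$ by a polygon $\lambda_0$ in $G\cap W$, where $W=W(t,r+1)$. Join the same points by a polygon $\lambda$ in $G_R$. Let $E\subset G$ be the compact set obtained by filling the holes of $\lambda\cup\lambda_0$.

We claim that $u(t_1)<R^2$ for all $t_1\in E$ at distance at least $\Lambda$ from $W$. Otherwise $u(t')-c_0|t'-t_1|^2$ has maximum at least $R^2$ on $E$. It is less than $R^2$ on $\partial E\subset\lambda\cup\lambda_0$, and it is strictly subharmonic at any interior maximum point. This is a contradiction.

Enlarge $W$ by about $\Lambda+1$ on all sides, to a rectangle $W'$ in general position. Modulo two, the cycle $\lambda+\lambda_0$ bounds a region $E_0\subset E$. The boundary of $E_0\cap W'$ is $\lambda_0+(\lambda\cap W')+(E_0\cap\partial W')$. So the last two terms contain a path from $t$ to $t_0$. On that path $u<R^2$.
\end{proof}

\begin{lem}\label{lemstab}
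Let $G\subset G'$ be patches for $f$, with $\operatorname{dist}(G,\partial G')>0$. Let $U$ be a bounded open set containing $V$ and $\overline{\Gamma_f(G')}$. Suppose $f_\nu\in\cG$ converge to $f$ uniformly on $U$, and $|f_\nu-f_*|\le C(|p|+|q|)^M$ there. Then $G$ is a patch for $f_\nu$ if $\nu$ is large, and $\Gamma_{f_\nu}\to\Gamma_f$ uniformly on $G$.
\end{lem}

\begin{proof}
Fix a large $r'$. Given a component of $G\cap W(t,r')$, take the squares of a fixed fine grid which meet it, and fill the holes. The resulting set $P$ lies in $G'$ and is simply connected. Any two of its points are joined in $P$ by a path of length $O(\omega(\sigma))$. We claim that the germ of $\Gamma_{f_\nu}$ at any core point of $P$ continues over $P$, and converges there to $\Gamma_f$, uniformly in all these choices.

Under any fixed bound on $\omega(\sigma)$, there are finitely many shapes $P$. The claim then follows from lemma \ref{lemper}(i) and continuous dependence.

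It remains to treat large $\sigma$ in the recurrent case. By (P2), $P$ lies in one branch of $\Omega_*$, with index $n$. Shift time by $\mi T_n$, and write solutions as $\phi^t(z^+(\mi\theta(n))+v)$, now in the original coordinates. Then \eqref{veq} holds with $\tilde h=f-f_*$ or $\tilde h=f_\nu-f_*$. At the core point, $v=O(e^{-2c\sigma})$. While this bound holds and the solution is in $U$, integrals of $H$ along our paths are $O(e^{(2c-aM)\sigma})=o(e^{-2c\sigma})$.

For $f$, this shows $\Gamma_f=\Gamma^++O(e^{-c\sigma})$ on $P$. In particular $\Gamma^+(P)$ lies in a fixed compact subset of $U$. For $f_\nu$, the same estimate now makes Picard iteration on $P$ a contraction. It gives $\Gamma_{f_\nu}=\Gamma^++O(e^{-c\sigma})$, uniformly in $\nu$. This proves the claim.

Let $r$ be the constant of the patch $G$. Define $\Gamma_{f_\nu}$ near $t\in G$ by continuation from the core along any path in $G\cap W(t,2r)$. By (U), two such paths and a core path between their starting points lie in a single set $P$. The definition is therefore independent of the path, and is locally consistent. Properties (P1)--(P3) persist.
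\end{proof}

\begin{lem}\label{lemret}
Let the patch $G$ enclose $B_R$. Let $R$ be a regular value of $|\Xi\circ\Gamma|$, and put $\Omega:=G_R$. Then $\Gamma$ is injective on $\overline\Omega$. If $t_\nu\in\Omega$ and $\Gamma(t_\nu)\to\Gamma(0)$, then $\Re t_\nu$ is bounded, and $\Omega-t_\nu\to\Omega$ on compact sets, with smooth convergence of the boundaries.
\end{lem}

\begin{proof}
Since $G$ encloses $B_R$, continuation of $\Gamma$ inside the open ball never leaves $\Omega$. Fix a very negative $\sigma$. Then $|\dot\Gamma(\sigma)|<1/r$, and $p(\Gamma(\sigma))=e^{a^+\sigma}+O(e^{3c\sigma})\ne0$. For large $\nu$, we have $t_\nu+\sigma\in\Omega$ and $\Gamma(t_\nu+\sigma)\to\Gamma(\sigma)$. By (P1), these times lie in the core. There $p\circ\Gamma\to0$ as the modulus of the real part tends to infinity. So $\Re t_\nu$ is bounded.

If $\Gamma(t+T)=\Gamma(t)$ for two distinct points of $\Omega$, then $\Omega+T=\Omega$ and $T$ is a period. By the first part, $T$ is imaginary. By (P1), the core contains all rays $[\sigma_1,\infty)+jT$, $j\in\mathbb Z$, for some large $\sigma_1$. Only the branch $n=0$ is unbounded to the right. Hence $\rho^-(j|T|)<\sigma_1$ for all $j$, which is false. The same argument for slightly larger $R$ gives injectivity on $\overline\Omega$.

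Near compact subsets of $\overline\Omega$, continuous dependence gives $\Gamma(t_\nu+\cdot)\to\Gamma$. Since $R$ is regular, the domains converge smoothly there. By lemma \ref{lemsub} and (U), points of $\Omega-t_\nu$ in a given disc are joined to $0$ in $\Omega-t_\nu$, within a fixed larger disc. Such paths cannot cross the boundary curves just obtained. So $\Omega-t_\nu$ has no further points in the given disc.
\end{proof}

\section{Enlarging space and time}\label{Run}

Besides the theorems of Oka--Weil and Cartan, we use four published results.
\begin{enumerate}[(T1)]
\item \emph{Anders\'en--Lempert} \cite{AL}. Every polynomial vector field on $\C^N$, $N\ge2$, is a finite sum of complete fields $\lambda(z)^je$ and $\lambda(z)^j\lambda'(z)e$. Here $\lambda,\lambda'$ are linear forms and $\lambda(e)=0$.
\item \emph{Stolzenberg} \cite{Sto}. Let $K$ be polynomially convex and compact, and let $E$ be a finite union of smooth compact arcs. Outside $K\cup E$, the polynomial hull of $K\cup E$ is a possibly empty analytic set of pure dimension one. If $\check H^1(K\cup E;\mathbb Z)\to\check H^1(K;\mathbb Z)$ is injective, then $K\cup E$ is polynomially convex.
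\item \emph{Oka property of ball complements}; see \cite{Ku}. Let $B$ be a closed ball in $\C^N$, $N\ge2$. A holomorphic map from a neighborhood of a closed Jordan domain in $\C$ to $\C^N\setminus B$ is a uniform limit, on that domain, of entire maps $\C\to\C^N\setminus B$.
\item \emph{Forstneri\v c} \cite[theorem 4.1]{Fo}. Let $K_1,K_2$ be compact. Suppose that $K_1\cup K_2$ has a basis of Stein neighborhoods and that $\overline{K_1\setminus K_2}\cap\overline{K_2\setminus K_1}=\emptyset$. Let $\psi$ be biholomorphic and sufficiently close to $\id$ on a fixed neighborhood of $K_1\cap K_2$. Then $\beta_1=\beta_2\circ\psi$ near $K_1\cap K_2$, with $\beta_j$ biholomorphic and correspondingly close to $\id$ on fixed neighborhoods of $K_j$. Along a closed subvariety disjoint from $K_1\cap K_2$, the $\beta_j$ can be made tangent to $\id$ to any finite order.
\end{enumerate}

\subsection{Enlarging the ball}

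\begin{lem}\label{lempush}
Let $K\subset\C^N$ be compact, symmetric and polynomially convex, with $\R^N\setminus K$ connected. Let $\Gamma$ solve $\dot z=f(z)$ on a domain $G\ni0$, with image relatively compact in the domain of $f$. Suppose $G$ encloses $K$, and $|\dot\Gamma|$ is bounded below within some fixed distance of $\partial G$.

Then for each $R$ there is a real automorphism $\Psi$, arbitrarily close to $\id$ on $K$, such that the component of $0$ in $\{|\Psi\circ\Gamma|<R\}$ has positive distance from $\partial G$.
\end{lem}

\begin{proof}
\emph{Step 1: coordinates.}
For each $z_0\notin K$ we find a real automorphism $\Theta$ such that $|\Theta_1|<1$ on $K$, $|\Theta_1(z_0)|>2$, and $\Theta_1$ is nonconstant on every nonconstant local orbit.

Join $z_0$ to a distant point by a path outside $K$. Choose the path real if $z_0$ is real, and disjoint from $\R^N$ otherwise. Near each point of the path, Oka--Weil approximation gives real polynomial fields which approximate any constant vector, real in the first case, and which are arbitrarily small near $K$. Finitely many of their flows move $z_0$ far away and hardly move $K$.

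Real parameters are Zariski dense among those in (T1). So real polynomial fields are sums of real complete fields, and their flows are limits of real automorphisms. A final real linear map gives the two inequalities.

Now add to $\Theta_1$ a small real polynomial in $\Theta_2,\dots,\Theta_N$, of degree at most $2N+1$. On a nonconstant orbit with constant $\Theta_2,\dots,\Theta_N$, the sum is nonconstant. On any other nonconstant orbit germ, constancy imposes at least $2N+1$ independent real affine conditions on the polynomial. Orbit germs depend on $2N$ real parameters. So a generic polynomial will do.

\emph{Step 2: one shear.}
For small $\eps>0$, consider the arcs in $G$ of diameter $\eps/2$ which lie within distance $\eps$ of $\partial G$. Let $\mathcal E$ be the closure, in the Hausdorff metric, of the family of their images under $\Gamma$. This is a compact family of nondegenerate continua on local orbits. Their union $Z$ is compact and disjoint from $K$.

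In coordinates $\Theta$, put $S_\nu(z):=z+z_1^\nu e_2$. Then $S_\nu\to\id$ near $K$. Let $X$ be compact and polynomially convex. We claim:
\begin{equation}\label{shear}
E_\nu\in\mathcal E,\quad E_\nu\subset S_\nu^{-1}(X),\quad E_\nu\to E\qquad\Longrightarrow\qquad E\subset X\cap\{|z_1|\le1\},
\end{equation}
also along subsequences. Indeed $z_1^\nu$ is bounded on $E_\nu$. So $|z_1|\le1$ on $E$, and the points of $E$ with $|z_1|<1$ lie in $X$.

Suppose $z^*\in E\setminus X$, so that $|z_1^*|=1$. Choose a polynomial $\pi$ with $|\pi|\le1$ on $X$ and $|\pi(z^*)|>2$. For $z\in E_\nu$ near $z^*$, the number $z_1^\nu$ lies in
\[
\{w\in\C:\ |w|\le C,\ |\pi(z^*+we_2)|\le2\}.
\]
This compact set omits zero and has connected complement. It therefore carries a bounded continuous logarithm. Hence $\nu\log z_1$ has bounded oscillation on subcontinua of $E_\nu$ near $z^*$. We can choose these with a fixed positive diameter. In the limit, $z_1$ is constant on a nondegenerate continuum in a local orbit. This contradicts step 1 and proves \eqref{shear}.

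\emph{Step 3: composition.}
Cover $Z$ by sets $\{|\Theta_1^j|>2\}$, $j=1,\dots,J$, from step 1. Let $X_0=\{|z|\le R\}$, and let $X_j$ be the preimage of $X_{j-1}$ under a shear in the coordinates $\Theta^j$. Each $X_j$ is polynomially convex. Choose the exponents large, one after the other. By \eqref{shear} and compactness, every member of $\mathcal E$ in $X_j$ then lies in $\bigcap_{i\le j}\{|\Theta_1^i|<2\}$.

So $X_J=\Psi^{-1}(X_0)$ contains no member of $\mathcal E$, where $\Psi$ is the composition of the shears. Thus no path from $0$ in $\{|\Psi\circ\Gamma|<R\}$ comes within $\eps/2$ of $\partial G$.
\end{proof}

For a patch which encloses $K\ni0$, the lower bound on $|\dot\Gamma|$ follows from (P1) and lemma \ref{lemper}(i).

\subsection{Attaching discs}
Let $Q\subset\C$ be a finite disjoint union of closed, piecewise smooth Jordan domains $Q_j$. Let $J$ be a union of boundary arcs $J_j\subset\partial Q_j$, one for each $j$. Let $B\subset\C^N$ be a smoothly bounded compact convex set. A holomorphic embedding $\gamma$ near $Q$ \emph{attaches $Q$ to $B$} if $Q\cap\gamma^{-1}(B)=J$ and $\gamma$ is transverse to $\partial B$ along $J$.

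\begin{lem}\label{lemconv}
If $\gamma$ attaches $Q$ to $B$, then $B\cup\gamma(Q)$ is polynomially convex.
\end{lem}

\begin{proof}
Let $E_j:=\gamma(\overline{\partial Q_j\setminus J_j})$ and $E:=\bigcup E_j$. The set $B\cup\gamma(Q)$ has the same hull as $B\cup E$. By (T2), this hull is an analytic curve outside $B\cup E$. The sets $\gamma(\operatorname{int}Q_j)$ are among its irreducible components. Let $Z$ be the union of the others.

Enlarge each $Q_j$ slightly across its free boundary, to an attached domain $Q_j'$. By (T2) for $Q'$, the hull lies in an analytic curve near $E_j\setminus B$ as well. That curve coincides with $\gamma(Q_j')$ near some point $z_j\in E_j\setminus B$.

The connected collar $\gamma(\operatorname{int}Q_j'\setminus Q_j)$ either lies in $Z$ or meets $Z$ discretely. In the first case, add $\gamma(Q_j)$ to $Z$ and delete $E_j$ from $E$. In the second case $z_j\notin\overline Z$, and we delete a small arc around $z_j$ from $E$. Call the resulting sets $Z'$ and $E'$.

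Every point of $\overline{Z'}$ outside $B\cup E'$ lies on a nonconstant analytic disc in $\overline{Z'}$. By the maximum principle, $\overline{Z'}$ lies in the hull of $B\cup E'$. The latter set is contractible, hence polynomially convex by (T2). So $Z$ is empty.
\end{proof}

\subsection{Enlarging the time domain}
Let $f\in\cG$ be entire, and let $\Omega=G_R$ be as in lemma \ref{lemret}. We use $\Xi$ as coordinates, so that $B=B_R$ is a round ball. Assume $p\circ\Gamma\ne0$ on $\partial\Omega$. This excludes only countably many $R$.

The domain $\Omega$ contains $\R$. It is symmetric, being the set of times reached by continuation inside the ball. Each component of its complement is a topological half-plane with smooth boundary, and these components form a locally finite family. Given a closed disc $D$, transverse cross-cuts in finitely many of them cut off a symmetric set $Q$ as above, with
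\[
Q\cap\overline\Omega=J,\qquad D\subset\Omega\cup Q .
\]

\begin{lem}\label{lemext}
There are real holomorphic maps $\alpha,\gamma,g$ with the following properties.
\begin{enumerate}[(i)]
\item The map $\alpha\equiv\id\bmod p^M$ is arbitrarily close to $\id$ on a fixed neighborhood of $B$. In particular $\alpha(B)$ is convex.
\item The map $\gamma$ attaches $Q$ to $\alpha(B)$, misses $\Sigma$, and equals $\alpha\circ\Gamma$ near $J$.
\item The vector field $g$ is defined near $\alpha(B)\cup\gamma(Q)$. It equals $\alpha_*f$ near $\alpha(B)$, and $\dot\gamma=g(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\eta>0$, let $Q^{\rm in}$ be the collar of $J$ in $Q$ on which $|\Gamma|\le R+2\eta$. Let $Q^{\rm out}$ be $Q$ without the collar $|\Gamma|<R+\eta$. Their intersection $Q^\cap$ consists of disjoint closed Jordan domains. Let $O$ be a small neighborhood of $Q^\cap$ of the same type, with $|\Gamma|>R+\eta/2$ on $\overline O$. Take a slightly wider and thicker collar $Q^\#\supset Q^{\rm in}$, with $\overline O$ in its interior. For small $\eta$, the map $\Gamma$ attaches $Q^\#$ to $B$, and $p\circ\Gamma\ne0$ on $Q^\#$.

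\emph{Step 1: a linear splitting.}
We show that every bounded holomorphic function $v$ on $O$ can be written as
\begin{equation}\label{split}
v=\mathsf a\circ\Gamma-\mathsf b\quad\text{near }Q^\cap,\qquad\|\mathsf a\|+\|\mathsf b\|\le C\|v\| .
\end{equation}
Here $\mathsf a$ is divisible by $p^M$ and holomorphic on a fixed neighborhood of $B\cup\Gamma(Q^{\rm in})$. The function $\mathsf b$ is holomorphic on a fixed neighborhood of $Q^{\rm out}$.

Take a contour in $O$ closely surrounding $Q^\cap$. Cut it into a closed part $\lambda_1$ which misses $Q^{\rm in}$ and a closed part $\lambda_2$ which misses $Q^{\rm out}$. Cauchy's formula gives $v=v_1+v_2$ near $Q^\cap$, with $v_j$ holomorphic off $\lambda_j$.

Extend $t$ to a holomorphic function on a thin tube around $\Gamma(O)$. By lemma \ref{lemconv}, $B\cup\Gamma(Q^\#)$ has a Stein neighborhood $S$ which is much thinner than this tube. Then the set $S_1$ of points of $S$ in the tube with $t\in\lambda_1$ is closed in $S$. Solve the additive Cousin problem on $S$ with singular part $v_1(t)/p^M$ along $S_1$, and multiply by $p^M$. We obtain $\mathsf a$ on $S\setminus S_1$ such that $v_3:=\mathsf a\circ\Gamma-v_1$ extends holomorphically near $Q^\#$. The open mapping theorem provides bounds by $C\|v\|$ on the compact sets in question.

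By the theorems of Runge and Montel, there is a polynomial $\pi$ with $|\pi-v_3|\le\|v\|/2$ on $O$ and $|\pi|\le C\|v\|$ near $Q$. Now
\[
v=\mathsf a\circ\Gamma-(\pi-v_2)+(\pi-v_3).
\]
Iteration on the last term proves \eqref{split}.

\emph{Step 2: the curve.}
By (T3), there is a real map $\gamma_0$ near $Q\cup\overline O$ with $|\gamma_0|>R+\eta/2$, which is arbitrarily close to $\Gamma$ near $\overline O$. We construct it in the upper half-plane and reflect. Split $v=\gamma_0-\Gamma$ by \eqref{split}, and average $\mathsf a,\mathsf b$ with their reflections. Put
\[
\alpha_1:=\id+\mathsf a,\qquad\gamma_1:=\alpha_1\circ\Gamma\ \text{ near }Q^{\rm in},\qquad\gamma_1:=\gamma_0+\mathsf b\ \text{ near }Q^{\rm out}.
\]
The constant in \eqref{split} does not depend on $\gamma_0$. So $\gamma_1(Q\setminus J)$ misses $\alpha_1(B)$. On $Q^{\rm in}\cup(Q\cap\overline O)$, the map $\gamma_1$ is close to $\Gamma$, and is an embedding which misses $\{p=0\}$.

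We can perturb $\gamma_0$ by real polynomials which are tiny on $O$ and have prescribed $1$-jets at finitely many other points of $Q^{\rm out}$ in the upper half-plane. The accompanying corrections from \eqref{split} are tiny everywhere. Thus the transversality theorem applies to the remaining events
\[
\gamma_1(t)=\gamma_1(t')\ \ (t'\ne t,\bar t\,),\qquad\gamma_1(t)\in\R^N,\qquad\gamma_1(t)\in\Sigma,\qquad\dot\gamma_1(t)=0 .
\]
Their real codimensions are $2N>4$, $N>2$, $4>2$, and $2N>2$. None occurs after a generic small perturbation. So $\gamma_1$ attaches $Q$ to $\alpha_1(B)$ and misses $\Sigma$.

\emph{Step 3: the vector field.}
Now $\gamma_1$ is fixed. By lemma \ref{lemconv}, (T4) applies to
\[
K_1:=\alpha_1(B)\cup\gamma_1(Q^{\rm in}),\qquad K_2:=\gamma_1(Q^{\rm out}).
\]
Choose tubular coordinates $(t,w)$ along $\gamma_1$. Near $K_1\cap K_2$, the field $f_1:=(\alpha_1)_*f$ has the form $\partial_t+\sum w_jY_j(t,w)$. Approximate the $Y_j$ by polynomials in the upper components, and reflect. This gives a real field $f_2$ near $K_2$, with solution $\gamma_1$, which is arbitrarily close to $f_1$ near $K_1\cap K_2$.

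Compare the flow boxes of $f_1$ and $f_2$ over a common transversal in each component of $K_1\cap K_2$. We obtain a real map $\psi$ with $\psi_*f_1=f_2$. It fixes the curve pointwise and is close to $\id$ on a fixed neighborhood of $K_1\cap K_2$.

Apply (T4) with tangency of order $2M$ along $\{p=0\}$, so that $\beta_j\equiv\id\bmod p^M$. The equation $\beta_1=\beta_2\circ\psi$ is linear in the pair $(\beta_1,\beta_2)$. Averaging with reflections therefore makes both maps real. The fields $(\beta_j)_*f_j$ fit together to a field $g$, and the curves $\beta_j\circ\gamma_1$ to a solution $\gamma$. Put $\alpha:=\beta_1\circ\alpha_1$. If $\psi$ is close enough to $\id$, the properties obtained in step 2 persist.
\end{proof}

\section{Proof of main results}\label{Pro}

\subsection{Proof of theorem \ref{main}}
Admissibility is invariant under time reversal. So lemma \ref{lemnec} proves necessity. For sufficiency, we continue in the setting of section \ref{Mod}.

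A \emph{stage} is a triple $(f,\Xi,R)$ with the following properties. The field $f\in\cG$ is polynomial, with $f\equiv f_*\bmod\cI$. The real automorphism $\Xi$ satisfies $|\Xi|<R$ on $\overline V$. Finally, $f$ has a patch which encloses $B_R=\{|\Xi|\le R\}$.

\emph{Polynomial approximation.}
Let $g\in\cG$ be holomorphic near a symmetric polynomially convex compact set $K^+$, with $g\equiv f_*\bmod\cI$. Let $G$ be a patch for $g$, and let $\overline V$ and $\overline{\Gamma_g(G)}$ lie in the interior of $K^+$. Suppose $\Xi$ and $R$ are such that $G_{R+2}$ has positive distance from $\partial G$. Then $G_{R+1}$ encloses $B_R$ and has positive distance from $\partial G_{R+2}$.

By Cartan's theorem B, $g=f_*+p^Mg_1+q^Mg_2$ near $K^+$, with real holomorphic $g_1,g_2$. Approximate these by real polynomials, and correct the result by lemma \ref{lemper}(iii). Lemmas \ref{lemsub} and \ref{lemstab} then give a stage $(f,\Xi,R)$. Here $f$ is arbitrarily close to $g$ on $K^+$, and $\Gamma_f$ is arbitrarily close to $\Gamma_g$ on $G_{R+1}$.

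\emph{The first stage.}
The loop $\cL\subset\R^N$ is polynomially convex, and $\R^N\setminus\cL$ is connected. Take a small neighborhood $K^+$ of $\cL$ as above, for $g=f_0$. Choose $\Omega_*$ by lemma \ref{lemmod}, with $\overline{\Gamma_0(\Omega_*)}$ in its interior. Let $R>\max_{\cL}|z|$, and obtain $\Xi$ from lemma \ref{lempush} for $K=\cL$ and radius $R+2$. Only now choose $V$, with $\overline V\subset\operatorname{int}K^+\cap\{|\Xi|<R\}$, and the core. Polynomial approximation with $G=\Omega_*$ gives a stage.

\emph{The next stage.}
Let a stage $(f,\Xi,R)$ with patch $G$ and a closed disc $D$ be given. We construct a stage $(f',\Xi',R')$ with $R'\ge R+1$ and the following two properties.
\begin{enumerate}[(a)]
\item $f'$ and $\Xi'$ are arbitrarily close to $f$ and $\Xi$ on a fixed neighborhood of $B_R$.
\item $\Gamma_{f'}$ extends over $D$, with $|\Xi'\circ\Gamma_{f'}|<R'$ there.
\end{enumerate}

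Use $\Xi$ as coordinates. The patch $G$ also encloses slightly larger balls. Apply lemma \ref{lemext} at a generic radius $R_1>R$ close to $R$. The new field $g$ belongs to $\cG$ by lemma \ref{lemper}(ii), and $g\equiv f_*\bmod\cI$. It is holomorphic near
\[
K:=\alpha(B_{R_1})\cup\gamma(Q),
\]
which is polynomially convex by lemma \ref{lemconv}. Since $\gamma$ is real and injective and $Q\cap\R=\emptyset$, the set $\gamma(Q)$ contains no real point. So $\R^N\setminus K$ is connected.

We need a patch for $g$ which encloses $K$. Let $Q^+$ be a thin open neighborhood of $Q$. We choose it to consist of Jordan domains with disjoint closures, whose boundaries each cross $\partial G_{R_1}$ transversely in two points. The map $\gamma$ embeds $\overline{Q^+}$, and takes values in $\alpha(B_{R_1})$ only on $\overline{G_{R_1}}$. Choose a regular value $R_2>R_1$ so close to $R_1$ that the same statements hold for $R_2$. Put $\Omega:=G_{R_2}$. On $\Omega$ we have $\Gamma_g=\alpha\circ\Gamma_f$.

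Consider the return times $\{t\in\Omega:|\Gamma_f(t)-\Gamma_f(0)|<\eps\}$. By lemma \ref{lemret}, their real parts are bounded for small $\eps$. By the same lemma, any finite limit of differences of return times, for $\eps\to0$, is a point $t\in\overline\Omega$ with $\Gamma_f(t)=\Gamma_f(0)$. Such a limit is zero. So the return times form clusters, whose diameters tend to zero and whose mutual distances tend to infinity. Pick one point $t_0$ in each cluster, including $t_0=0$, and set
\[
\widetilde G:=\Omega\cup\bigcup_{t_0}\,(t_0+Q^+).
\]
For small $\eps$, the added domains are disjoint. Each meets $\Omega$ in a nonempty connected set, again by lemma \ref{lemret}. Hence $\widetilde G$ is simply connected. By continuous dependence, $\Gamma_g$ extends to $\widetilde G$, with $\Gamma_g(t_0+\cdot)$ uniformly close to $\gamma$ on $\overline{Q^+}$. Properties (P1)--(P3) follow. Thus $\widetilde G$ is a patch, whose image lies in as small a neighborhood of $K$ as we wish.

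To see that $\widetilde G$ encloses $K$, consider its two types of boundary points. Those on $t_0+\partial Q^+$ are mapped close to the compact set $\gamma(\partial Q^+\setminus\Omega)$, which misses $K$. The others lie on $\partial\Omega$ and are mapped into $\alpha(\partial B_{R_2})$. Suppose the images of a sequence $t_\nu$ of the second type converge to a point of $K$. That point is $\gamma(t)=\alpha(\Gamma_f(t))$ for some $t\in Q\cap\partial\Omega$. Continuation along a path in $\Omega$ from $t$ to $0$ shows that $t_\nu-t$ is a return time for large $\nu$. Hence $t_\nu$ lies in some $t_0+Q^+$ and is not a boundary point, a contradiction.

Take $R'\ge R+1$ with $R'>\max_K|z|$. Apply lemma \ref{lempush} to $g$, $\widetilde G$, $K$ and the radius $R'+2$, and put $\Xi':=\Psi\circ\Xi$. Polynomial approximation yields the stage $(f',\Xi',R')$. Property (a) holds by construction. The connected set $G_{R_1}\cup Q\supset D$ is mapped into $K$ by $\Gamma_g$. It therefore lies in $\widetilde G_{R'}$, which proves (b).

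\emph{The limit.}
Construct stages $(f_j,\Xi_j,R_j)$ inductively, using the discs $D_j=\{|t|\le j\}$. Put $F_j:=(\Xi_j)_*f_j$. These are real entire fields, and $R_j\to\infty$. By (a), we can make $F_{j+1}-F_j$ as small as we please on the round ball of radius $R_j$.

Choose the errors to decrease so fast that $F_j$ converges to a real entire field $F$. On $V$, we may also require convergence of $\Xi_j$ to an embedding $\Xi_\infty$, and of $f_j$ to some $f_\infty\in\cG$. Then $\Xi_\infty\circ\Gamma_{f_\infty}$ is a homoclinic orbit of $F$.

By (b), the solution $\Xi_j\circ\Gamma_{f_j}$ of $F_j$ maps $D_j$ into the open ball of radius $R_j$. Existence of the solution on $D_j$ persists under small changes of the initial value and of the field on this ball. If all later errors are small enough, the limiting orbit extends over every $D_j$. It is therefore entire.

Finally, $f_\infty'(0)=A$. A real affine change of coordinates moves the equilibrium of $F$ to the origin, with linearization $A$. \qed

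\subsection{Proof of the corollaries}
In corollary \ref{cor1}, part (i) is immediate. For (ii), we may assume that $A^+$ is the plain part in question. If $\rho^-\equiv0$, then \eqref{D} fails by Dirichlet's theorem. Rational ratios give $\theta(n)=0$ for some $n\ge1$. If $N\le3$, one part of $A$ is one-dimensional. In (iii) we have $w_2=\mu_2$, and $\ell_2$ is a nonzero scalar. Moreover \eqref{D} forces $\rho^-\not\equiv0$, so that $-A$ satisfies (D) automatically.

In corollary \ref{cor2}(i), $\mu\rho^-(T_n/2)=\pi\kappa n+O(\log n)$ and $w_j\le w_k=\mu$. So \eqref{D} fails for $\beta>\pi\kappa$. If $\beta<\pi\kappa$, then no $\theta(n)$ with $n\ge1$ vanishes. By the Borel--Cantelli lemma, almost every linear form $\ell_k$ satisfies $|\ell_k(\theta(n))|\ge C^{-1}n^{-2}|\theta(n)|$ for all $n\ge1$. This gives \eqref{D}.

In part (ii), the weights in \eqref{D} are comparable to $n^{d_*w_j}$. Suppose $d_*\sum_{j\ge2}w_j<1$, and fix any basis $\ell_j$ and a small $\eps>0$. For each large $X$, Minkowski's convex body theorem gives $1\le n\le X$ with $|\ell_j(\theta(n))|\le X^{-d_*w_j-\eps}$ for all $j$. So \eqref{D} fails.

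If $d_*\sum_{j\ge2}w_j>1$, take the coordinate forms as $\ell_j$. Locally in parameter space, choose constants $0<w_j'<w_j$ with $d_*\sum w_j'>1$. The parameters for which $|\ell_j(\theta(n))|<n^{-d_*w_j'}$ for all $j$ have measure $O(n^{-d_*\sum w_j'})$. This is summable in $n$. By Borel--Cantelli, \eqref{D} holds almost everywhere. \qed

\end{document}
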